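# Strongly Charged Compact Stars in $f(R)$ Gravity: Critical Charge and Oppenheimer–Volkoff Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, spherically symmetric charged fluid stars in $f(R)=R+\frac12\beta R^2$ gravity, for every $\beta>0$ and with no restriction on the charge or the compactness. If $0\le p\le\rho$, we prove that $|Q|<\frac{2}{\sqrt3}M$ for any charge distribution, and that this constant is optimal. If $3p\le\rho$ and the charge density is $\alpha$ times the energy density, equilibrium is possible exactly when $|\alpha|<2/\sqrt3$. In particular, there are regular stars with $|Q|>M$. For $3p\le\rho$ they have an Oppenheimer–Volkoff (OV) mass limit independent of the equation of state, $M<5\sqrt\beta/(Q^2/M^2-1)$. All results are analytic and concern the full nonlinear equations.

## I. Introduction

The simplest extended theory of gravity (ETG) adds an $R^2$ term to the Lagrangian of General Relativity (GR) [1]. This term introduces a massive scalar, which strengthens the Newtonian attraction by a factor $4/3$ at short distances [2]. Compact stars test what remains of this picture in strong fields.

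In GR, the theory of Oppenheimer and Volkoff [3] was extended to charged fluids by Bekenstein [4]. Static dust with charge density $\rho_e=\alpha\rho$ must have $|\alpha|=1$ [5], and $|\rho_e|\le\rho$ implies $|Q|\le M$ [6]. Andréasson found a sharp mass–radius–charge inequality [7]. Arbañil, Lemos and Zanchin computed the OV limit of charged polytropes up to $\alpha=0.99$ [8].

Mansour, Si Lakhal and Yanallah [9] took the problem to quadratic gravity. They estimated the OV limit numerically for two polytropic exponents and $\alpha\le0.006$, met singularities at large $\alpha$, and proposed a theoretical determination of the limit as future work. Pretel et al. [10] pointed out that the Reissner–Nordström exterior used in [9] is inadequate, and computed charged quark stars with the correct exterior. For boson stars in scalar–tensor gravity, Whinnett and Torres [11] found a weak-field critical charge above the GR value. The charge-to-mass ratio of minimally coupled scalar and electromagnetic fields is studied in [12].

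We know of no earlier rigorous determination of how much charge a fluid star can carry in $f(R)$ gravity. Here we find the critical charge exactly and prove an OV limit for charge fractions beyond the GR value. The idea of using differential inequalities in scale-invariant variables comes from work on the Buchdahl bound [7, 13].

Section II recalls the static Einstein equations, and Section III the scalar–tensor form of the theory. Section IV gives the equations of equilibrium. The results are stated and proved in Section V and discussed in Section VI. We conclude in Section VII. An appendix constructs the polytropes that show sharpness. We put $G=c=1$.

## II. Basic equations in general relativity

A static, spherically symmetric metric can be written as

$$-N^2dt^2+r^2\,(d\tau^2+d\Sigma^2),\tag{1}$$

where $d\Sigma^2$ is the metric of the unit sphere and $N,r$ are positive functions of $\tau\in\mathbb R$. The center is at $\tau=-\infty$. A prime denotes $d/d\tau$, and integrals with no stated range or measure are taken over $\tau\in\mathbb R$. We put

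$$u=\frac{N'}N,\quad v=\frac{r'}r,\quad z=1-v,\quad W=Nr,\quad w=u+v,\quad m=\frac r2(1-v^2).$$

For a source of energy density $\rho_{\rm tot}$, radial pressure $p_r$ and tangential pressure $p_t$, the Einstein equations are

$$\begin{aligned}1-v^2-2v'&=8\pi r^2\rho_{\rm tot},\\ v^2+2uv-1&=8\pi r^2p_r,\\ w'+w^2-1&=8\pi r^2(p_r+p_t).\end{aligned}\tag{2}$$

## III. Extended theory of gravity

We take $f(R)=R+\frac12\beta R^2$ with $\beta>0$. A perfect fluid $(\rho,p,\rho_e)$ and the Maxwell field are minimally coupled to the physical metric $g_{\mu\nu}$. As usual we require $F=df/dR>0$, and we write

$$F=1+\beta R=\exp(2\kappa\phi),\qquad \kappa=\frac1{\sqrt3}.$$

In terms of $\tilde g_{\mu\nu}=Fg_{\mu\nu}$, the gravitational Lagrangian is [14]

$$\frac1{16\pi}\left[\tilde R-2(\tilde\nabla\phi)^2-4V\right],\qquad V=\frac{(1-F^{-1})^2}{8\beta}.$$

Thus $\tilde g$ obeys the Einstein equations. Its sources are $\phi$, the Maxwell field, and a fluid of density $\rho/F^2$ and pressure $p/F^2$. The scalar obeys

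$$\tilde\square\phi=\frac{dV}{d\phi}-4\pi\kappa\,\frac{\rho-3p}{F^2}.\tag{3}$$

From now on, (1) is the metric $\tilde g$.

## IV. The equations of equilibrium in ETG

Let $q$ be the enclosed charge. Define

$$\mu=\frac{4\pi r^2\rho}{F^2},\quad P=\frac{8\pi r^2p}{F^2},\quad e=\frac qr,\quad s=-\phi',\quad U=2r^2V,\quad J=r^2\frac{dV}{d\phi},$$

$$T=\mu-\tfrac32P,\qquad \Theta=\mu+\tfrac12P+s^2,\qquad \Omega=\mu+\tfrac12(e^2+s^2+U).$$

Note that $U\ge0$ and that $J$ has the sign of $\phi$. The sources in (2) are

$$8\pi r^2(\rho_{\rm tot},\,p_r,\,p_t)=(2\Omega,\;P-e^2+s^2-U,\;P+e^2-s^2-U).$$

Equations (2), (3) and the conservation law give

$$v'=\tfrac12(1-v^2)-\Omega=uv-\Theta,\tag{4}$$

$$2v(w-1)=2v(u-z)=z^2+P-e^2+s^2-U,\tag{5}$$

$$w'=1-w^2+2(P-U),\tag{6}$$

$$(Ws)'=W(\kappa T-J),\qquad U'=2vU-2Js,\tag{7}$$

$$(P-e^2)'=2v(P+e^2)-(2\mu+P)u-2\kappa sT.\tag{8}$$

From (7) we also have

$$(s^2-U)'=2\kappa sT-2ws^2-2vU.\tag{9}$$

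### A. Boundary conditions

A *star* is a solution with the following properties.

- The fluid has compact support, with $\rho,p\ge0$ and $\rho\not\equiv0$. The densities are piecewise continuous and $p$ is continuous.
- The functions $N,r,\phi$ have locally Lipschitz first derivatives. Differential relations are understood almost everywhere.
- The center is regular: $v\to1$, $\ln N$ and $\phi$ have finite limits, and $u,s,e,\mu,P=O(r^2)$.
- At infinity $N,v\to1$ and $m\to M<\infty$, while the massive field $\phi$ and its derivative decay exponentially in $r$.

By the last property, $M$ is also the ADM mass of the physical metric. The total charge is denoted by $Q$.

Equation (4) gives $(v/N)'=-\Theta/N\le0$ and $m'=rv\Omega$. Hence, as in GR [15],

$$0<N\le v\le1,\qquad M=\int rv\,\Omega .\tag{10}$$

### B. Equations of state

The upper bounds below need no equation of state, only $p\le\rho$ or $3p\le\rho$. The second condition means $T\ge0$. It holds for the polytropes of [9] over the density range considered there, and for the quark matter of [10].

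For the charge profile $\rho_e=\alpha\rho$, Maxwell's equation is

$$e'=a\mu-ve,\qquad a=\alpha\sqrt F.\tag{11}$$

By charge conjugation we take $\alpha\ge0$ in the proofs.

## V. Results

**Theorem 1 (maximal charge).** *Every star with $p\le\rho$ satisfies*

$$|Q|<\frac2{\sqrt3}\,M .$$

*The constant is optimal for each $\beta>0$.*

**Theorem 2 (critical charge fraction).** *Let $\rho_e=\alpha\rho$.*

*(a) If $|\alpha|\ge2/\sqrt3$, there is no star with $3p\le\rho$.*

*(b) Let $|\alpha|<2/\sqrt3$ and $p=\omega\rho^\gamma$ with $\gamma>6/5$. There is a star with central values $\rho_c,p_c$ whenever $p_c/\rho_c$ and $p_c/(\beta\rho_c^2)$ are small enough, depending on $\alpha$ and $\gamma$. As these two numbers tend to zero, $Q/M\to\alpha$.*

**Theorem 3 (OV limit).** *Consider a star with $3p\le\rho$.*

*(a) For any charge distribution, $Q^2<M^2+5\sqrt\beta\,M$. In particular, if $|Q|>M$ then*

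$$M<\frac{5\sqrt\beta}{Q^2/M^2-1}.$$

*(b) If $\rho_e=\alpha\rho$ with $|\alpha|>1$, then $M\le C\sqrt\beta/(|\alpha|-1)$ with an absolute constant $C$. One may take $C=10^4$.*

Theorem 2(b) is proved in the appendix. It implies the optimality statement in Theorem 1.

### A. The maximal charge

The obstacle in Theorem 1 is that the scalar potential acts as a negative pressure, which could confine charge. We control it through a monotone quantity. Put

$$\xi=\frac{1-v^2}{2v},\qquad \eta=\frac{1+v^2}{2v^2},\qquad b=z+\kappa^2\xi\eta ,$$

so that $(z^2+\kappa^2\xi^2)'=2b(\Theta-uv)$.

*Step 1: the scalar gradient.* We claim that

$$s\le\kappa\xi\quad\text{where }\phi,s>0,\qquad |s|\le\kappa\xi(1+v^2)\quad\text{where }\phi,s<0.\tag{12}$$

On a maximal interval where $\phi s>0$, the function $|\phi|$ decreases. So $Ws=0$ at the left end, which may be the center.

Since $W\xi=mN/v$, we have $(W\xi)'=W(\Omega+\xi\Theta/v)\ge WT$. Comparison with (7) gives the first bound. Using $(v^2)'\ge-2v\Omega$ and $P\le2\mu$, we also find

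$$\frac{[W\xi(1+v^2)]'}{W}\ge2v^2\Omega+\frac{1-v^4}{2v^2}\Theta\ge\frac{1+v^4}{2v^2}\Big(\mu+\frac P2\Big)\ge-T .$$

This gives the second bound.

*Step 2: a differential inequality.* Let $\chi=1$ where $\phi s<0$ and $\chi=0$ elsewhere. Define

$$K=z^2+\kappa^2\xi^2+\chi s^2+P-e^2,\qquad X=\kappa^2\xi^2+U-(1-\chi)s^2 .$$

On each component of $\{s\ne0\}$ the field $\phi$ is strictly monotone, so $\chi$ has at most one jump, and it is upward. At the ends of the component $s$ vanishes. Also $sJ\le0$ where $\chi=1$. Summing over components gives

$$(\chi s^2)'\ge2\chi(\kappa sT-ws^2)$$

in the sense of distributions. With $\Lambda=2\mu+P+2\chi s^2+2vb\ge0$, equation (8) then yields

$$K'+2vK\ge2b\Theta+4vP+2v(z^2+\kappa^2\xi^2)-2(1-\chi)\kappa sT-\Lambda u .$$

By (5), $u=z-(X-K)/(2v)$. Since $\xi-\eta z=-z^2/(2v^2)$, we obtain

$$K'+\Big(2v+\frac\Lambda{2v}\Big)K\ge S_1+S_2,\tag{13}$$

where

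$$S_1=(2\mu+P)\Big(\kappa^2\xi\eta+\frac X{2v}\Big)-2(1-\chi)\kappa sT+4vP,$$

$$S_2=b(X+2s^2)+\chi s^2\Big(\frac Xv-2z\Big)-\frac{\kappa^2\xi z^2}{v}.$$

*Step 3: the signs.* For either value of $\chi$, the inequality $b\ge z$ gives $S_2\ge\kappa^2\xi(b\xi-z^2/v)$. Using $\xi^2\ge z^2/v$, $\eta\ge1/v$ and $zv\le\frac14$,

$$b\xi-\frac{z^2}v=\kappa^2\xi^2\eta-\frac{z^3}{2v}\ge\frac{z^2}{v^2}\Big(\frac13-\frac18\Big).$$

Thus $S_2\ge0$, with strict inequality wherever $m>0$.

Clearly $S_1\ge0$ if $\chi=1$ or $s=0$. Apart from isolated points, two cases remain.

If $\phi,s>0$, then (12) gives $X\ge0$ and $\kappa sT\le\kappa^2\xi\mu$. Since $\eta\ge1$, we get $S_1\ge0$.

If $\phi,s<0$, then (12) gives

$$\frac X{2v}\ge-\frac{\kappa^2\xi}4(1-v^2)(2+v^2)\ge-\frac{\kappa^2\xi}2 .$$

Using $2\mu\ge P$ and $T\ge-P$, we get

$$S_1\ge P\left[4v+\kappa^2\xi\,(v^{-2}-2-2v^2)\right].$$

For $v^2\le\frac13$ the round bracket is positive. For $v^2\ge\frac13$ it exceeds $-4$, and $\xi\le v$. So again $S_1\ge0$.

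*Step 4: conclusion.* Outside the fluid, $(W\phi s)'=-W(s^2+\phi J)\le0$ and $W\phi s\to0$. Hence $\chi=0$ there, and $\Lambda/(2v)=b=O(1/r)$ is integrable. By (13), the function

$$r^2K\exp\Big(-\int_\tau^\infty\frac{\Lambda}{2v}\,d\tau\Big)$$

is nondecreasing, and strictly increasing outside the fluid. It vanishes at the center. Since $rz\to M$ and $r\xi\to M$, its limit at infinity is $\frac43M^2-Q^2$. This limit is therefore positive. ∎

### B. A priori bounds

Theorems 2(a) and 3 rest on the following estimates, which hold however strong the field is.

**Lemma.** *In a star with $3p\le\rho$,*

$$\phi\ge0,\qquad 0<w<2,\qquad s\le\kappa z,\qquad U<\tfrac12,\qquad s^2<\tfrac12 .$$

*Proof.* (i) At a negative minimum of $\phi$, possibly the center, $Ws=0$. By (7), $Ws>0$ just beyond it, so $\phi$ decreases further. This is impossible, and so $\phi,J\ge0$.

(ii) Let $A=uv+1-v^2$. Equations (4)–(6) give

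$$(rA)'=r\left[v(2\mu+P+2e^2)+(v-u)\Theta\right].$$

Where $A<0$ we have $u<0$, so $(rA)'\ge0$. Since $rA$ starts from zero, $A\ge0$ everywhere. That is,

$$vw\ge2v^2-1.\tag{14}$$

(iii) Let $\zeta=s+\kappa v$, which tends to $\kappa$ at the center. The density cancels from its derivative:

$$-\zeta'=2\kappa P+J+(s-\kappa v)w+\kappa(s^2+v^2).\tag{15}$$

Suppose $w\ge0$ and $\zeta>\kappa$, that is, $s>\kappa z$. Then

$$-\zeta'\ge\kappa\,[\,2P+(z-v)w+s^2+v^2\,].$$

This is nonnegative if $z\ge v$. If $z<v$, equation (5) gives $(v-z)w\le v^2-z^2+\frac12(z^2+P+s^2)$, with the same conclusion. Hence $\zeta\le\kappa$ up to the first zero of $w$, if there is one.

(iv) Write $\zeta_+=\max(\zeta,0)$ and set

$$Y=U-\zeta_+^2+2v\min(w,0).$$

We show that $Y'>0$ wherever $\frac17<Y<\frac13$. From (7), (15) and $J(\zeta_+-s)\ge0$,

$$\tfrac12(U-\zeta_+^2)'\ge vU+\zeta_+\left[2\kappa P+(s-\kappa v)w+\kappa(s^2+v^2)\right].\tag{16}$$

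First let $w\ge0$, so that $U>\frac17$. The last term of (16) can be negative only if $|s|<\kappa v$. In that case we use $2vw\le1-U+v^2+s^2+P$, which follows from (5). It gives

$$\zeta(\kappa v-s)w\le\tfrac17v+\kappa\zeta(v^2+s^2+P),$$

and so $\frac12Y'\ge v(U-\frac17)>0$.

Now let $w<0$. Equations (4) and (6) give

$$(vw)'\ge v(1-2U)+|w|(v^2+s^2).$$

Moreover $\zeta_+(s-\kappa v)w\ge-(s^2-\kappa^2v^2)|w|$. We add these to (16) and substitute $U=Y+\zeta_+^2+2v|w|$, obtaining

$$\tfrac12Y'\ge v\left(1-Y-\tfrac23v|w|\right)-\zeta_+s(v-\kappa s).$$

The product $\zeta_+s(v-\kappa s)$ is positive only for $0<s<v/\kappa$. There it is at most $4\kappa v\cdot v^2/(4\kappa)=v^3$. With (14), this gives $\frac12Y'\ge v(\frac13-Y+\frac13v^2)>0$.

Since $Y\to-\frac13$ at infinity, it follows that $Y\le\frac17$ everywhere.

(v) At a first zero of $w$, equation (6) would give $U\ge\frac12$. Then (iii) would give $Y\ge\frac16$, contradicting (iv). So $w>0$ everywhere. Consequently $s\le\kappa z$ and $U\le\frac17+\frac13<\frac12$.

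On an interval where $s<0$, equation (9) shows that $s^2-U$ is nonincreasing. Hence $s^2\le U$ there, and $s^2<\frac12$ everywhere. Finally,

$$(w+v)'=1-(w^2-wv+v^2)-T-s^2-2U\le1-\tfrac14(w+v)^2 .$$

As $w+v\to2$ at the center, $w+v\le2$. ∎

### C. The critical charge fraction

To prove Theorem 2(a), suppose that a star exists with $\alpha\ge2\kappa=2/\sqrt3$. Then $e\ge0$ and, by the Lemma, $a\ge2\kappa$. Put

$$u_0=u-\frac P{2v},\qquad h=u_0+\kappa s_+,\qquad \Gamma=2\kappa e-h ,$$

where $s_+=\max(s,0)$. The function $\Gamma$ compares the electric repulsion with the attraction. We show that $\Gamma\ge0$.

Differentiating $2vu_0=1-v^2-e^2+s^2-U$ gives

$$u_0'=\mu+\frac{\mu(u_0-ae)+\kappa sT}{v}-u_0(u_0+v)+e^2-U-\frac{Ps^2}{2v^2}.$$

We have $sT\le s_+\mu$ and $s_+'\le\kappa\mu-(u_0+v)s_+$. Using (11) and $4\kappa^2=1+\kappa^2$, we find

$$\Gamma'\ge\Big(\frac\mu v-v\Big)\Gamma+B,\qquad B=u_0h-e^2+U.\tag{17}$$

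We claim that $B\ge0$ wherever $\Gamma\le0$. At such a point $h^2\ge\frac43e^2$. Since $\kappa s_+h\le\frac18h^2+\frac23s_+^2$,

$$B\ge U-\tfrac16(4s_+^2-e^2).$$

There are three cases.

- If $e\ge2s_+$, the claim follows at once.
- If $e<2s_+$ and $u_0\le z$, then (5) and the Lemma give $U\ge z^2+s^2-e^2\ge4s^2-e^2$.
- If $e<2s_+$ and $u_0>z$, then $u_0>s/\kappa$, so $u_0h>4s^2>e^2$.

This proves the claim. The function $r\Gamma\exp(-\int_{-\infty}^\tau\mu/v\,d\tau)$ starts from zero, and by (17) it cannot decrease while negative. Hence $\Gamma\ge0$.

Equations (8) and (11) now give

$$P'-\Big(2v-u+3\kappa s-\frac\mu v\Big)P=2\mu(ae-\kappa s-u_0)\ge2\mu e(a-2\kappa)\ge0 .$$

A positive pressure could therefore never return to zero. So $P\equiv0$, and $\mu e(a-2\kappa)=0$ almost everywhere.

On the set $\{\phi=0\}$ we have $s=s'=J=0$ almost everywhere, so (7) gives $\mu=0$ there. Elsewhere $a>2\kappa$. Thus $\mu e=0$ almost everywhere, which means $(q^2)'=0$. It follows that $q\equiv0$ and $\rho\equiv0$, a contradiction. ∎

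### D. The Oppenheimer–Volkoff limit

*Proof of Theorem 3(a).* We may assume $Q^2>M^2$. By (6),

$$[W^2(w^2-1)]'=4W^2w(P-U).$$

By (5), $w^2-1=u^2+s^2-e^2+P-U$. So $W^2(w^2-1)$ runs from $0$ at the center to $M^2-Q^2$ at infinity. We integrate from its last zero, possibly the center, beyond which $0<w<1$. This gives

$$Q^2-M^2\le4\int W^2U .$$

For $\phi\ge0$ the explicit potential satisfies $rU=\sqrt{\beta U}\,(J/\kappa+2U)$. By the Lemma and (10),

$$W^2U\le\sqrt{\beta/2}\;W\,(J/\kappa+2vU).$$

Equation (7) gives $\int WJ/\kappa=\int WT$. Equation (9) gives

$$[W(s^2-U)]'=W\left[2\kappa sT-ws^2-(w+2v)U\right],$$

whence $2\int WvU\le2\kappa\int WsT\le\frac23\int WT$. Finally, $\int WT\le M$ by (10). Altogether,

$$Q^2-M^2\le\frac{10\sqrt2}{3}\sqrt\beta\,M<5\sqrt\beta\,M .\qquad∎$$

*Proof of Theorem 3(b).* A separate argument is needed, because $Q/M$ need not be close to $\alpha$ in a strong field. By Theorem 2(a), $1<\alpha<2/\sqrt3$.

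*Step 1: the electric field is bounded.* By (5) and the Lemma, $P-U\ge e^2-3$, so $w'\ge2e^2-9$. By (11), $e'\ge-e$. Integrating over $[\tau,\tau+1]$ gives $(1-\exp(-2))\,e(\tau)^2\le11$. Hence $e<4$.

*Step 2: two integral identities.* Let $x=\exp\tau$, with the origin of $\tau$ chosen so that $g=x/r\to1$ at infinity. Put $D=s^2+U<1$ and $I=\int x\mu$. Equations (4), (6) and (11) give

$$\Big(x\,\frac{v+e-1}{v+e+1}\Big)'=x\,\frac{2(a-1)\mu-D}{(1+v+e)^2},\qquad \Big(x^2\,\frac{w-1}{w+1}\Big)'=\frac{4x^2(P-U)}{(1+w)^2}.$$

The differentiated expressions vanish at the center. At infinity they tend to $(Q-M)/2$ and $(M^2-Q^2)/4$. Therefore

$$Q-M\ge\frac{\alpha-1}9\,I-2\int xD,\qquad Q^2-M^2\le16\int x^2D.\tag{18}$$

Also $g'=zg\ge0$, and $z'\ge\mu-z$ by (4). Thus $[(1+z)g]'\ge g\mu$, and

$$\int_{-\infty}^\tau g\mu\,d\tau\le2g(\tau)\le2.\tag{19}$$

*Step 3: the scalar energy.* Let $\psi=(F-1)/(2\kappa)$. Then $\psi J=U$, and for $k=1,2$,

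$$(x^k\psi s)'=x^k\left[\kappa\psi T-Fs^2-U+(k-w)\psi s\right].$$

For $r\ge r_0=8\sqrt\beta$, the relation $1-F^{-1}=2\sqrt{\beta U}/r$ gives $F<2$ and $\psi\le4\sqrt{\beta U}/r$. Hence $2\psi|s|\le D/2$, and the right side is at most $x^k(4\sqrt\beta\,\mu/r-D/2)$. We integrate over $r\ge r_0$ and use $D<1$ for $r<r_0$. With $g_0$ the value of $g$ at $r_0$, this gives

$$\int x^kD\le2\,(8\sqrt\beta\,g_0)^k+8\sqrt\beta\int x^{k-1}g\mu .\tag{20}$$

*Step 4: conclusion.* Let $r_1=1440\sqrt\beta/(\alpha-1)$, let $g_1$ be the value of $g$ at $r_1$, and let $H=\int_{r>r_1}r\mu\,d\tau$.

Suppose $H\le r_1$. Then $Q\le4r_1+\sqrt2\,\alpha H\le6r_1$. By (19) and (20), $\int xD\le32\sqrt\beta$. So (18) gives

$$M\le6r_1+64\sqrt\beta<\frac{10^4\sqrt\beta}{\alpha-1}.$$

Suppose instead $H>r_1$. Since $I\ge g_1H$, we have $g_0\le g_1\le I/r_1$, and (19) gives $\int g\mu\le3I/r_1$. By (20),

$$\int xD\le\frac{40\sqrt\beta\,I}{r_1},\qquad\int x^2D\le24\sqrt\beta\,I .$$

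Now (18) yields $Q-M\ge(\alpha-1)I/18>0$ and $Q^2-M^2\le384\sqrt\beta\,I$. Dividing, $Q+M\le6912\sqrt\beta/(\alpha-1)$. ∎

## VI. Discussion

The value $2/\sqrt3$ is the one suggested by Newtonian force balance when the attraction is multiplied by $4/3$ [2, 11]. Theorems 1 and 2 show that it cannot be exceeded through strong gravity, pressure or the scalar potential. The proof of Theorem 1 uses only $V\ge0$ and $\phi\,dV/d\phi\ge0$. The inequality therefore also holds for every $f$ with $f(0)=0$, $f_R(0)=1$, $f_R>0$, $f_{RR}>0$ and $R(2f-Rf_R)\ge0$.

The critical ratio does not depend on $\beta$, but Theorem 3(a) shows how GR is recovered. It implies

$$|Q|<M+\tfrac52\sqrt\beta ,$$

so the bound $|Q|\le M$ returns continuously as $\beta\to0$ at fixed mass. For example, if $\sqrt\beta=M_\odot\simeq1.48$ km, a star with $|Q|\ge1.1M$ and $3p\le\rho$ has $M<24M_\odot$.

For $1<|\alpha|<2/\sqrt3$, let $M_{\rm OV}$ be the supremum of the masses of all stars with $\rho_e=\alpha\rho$ and $3p\le\rho$. Rescaling lengths by a factor $L$ maps this class to the same class with $\beta$ replaced by $L^2\beta$. Theorems 2(b) and 3(b) then give

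$$M_{\rm OV}=\mathcal M(\alpha)\sqrt\beta,\qquad0<\mathcal M(\alpha)\le\frac{C}{|\alpha|-1}.$$

The scale of this OV limit is set by the gravitational Lagrangian alone.

The Lemma also bears on the central condition $R(0)=0$ adopted in [9]. If $\rho_c>3p_c$, this condition and (7) make $\phi$ negative near the center. Such solutions cannot be continued to asymptotically flat stars, which supports the objection raised in [10].

## VII. Conclusion

In quadratic $f(R)$ gravity, the supremum of $|Q|/M$ over stars with $p\le\rho$ is exactly $2/\sqrt3$. For $3p\le\rho$, the same number is the critical charge fraction, and stars with charge fraction above one have a limiting mass proportional to $\sqrt\beta$.

The constants in Theorem 3 are not optimized, and the function $\mathcal M(\alpha)$ remains to be determined. We have not treated the maximum mass for $|\alpha|\le1$ with a given equation of state, nor the stability of the overcharged stars.

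## Appendix: Dimensionless relativistic equations of a polytrope

We prove Theorem 2(b) by an overshoot–undershoot argument of the kind used by Coleman [16]. Put $\nu=N/v$ and $\sigma=Ws=\nu rvs$. With $r$ as the independent variable, the equations of equilibrium are

$$\frac{dm}{dr}=\Omega,\qquad\frac{dq}{dr}=\frac{a\mu}v,\qquad\frac{d\nu}{dr}=\frac{\nu\Theta}{rv^2},\qquad\frac{d\phi}{dr}=-\frac s{rv},$$

$$\frac{d\sigma}{dr}=\nu(\kappa T-J),\qquad\frac{dp}{dr}=\frac{a\rho e-(\rho+p)(u+\kappa s)}{rv}.$$

Here $v^2=1-2m/r$ and $u$ is given by (5). The remaining Einstein equation follows from the Bianchi identity.

*The interior.* Let $n=1/(\gamma-1)\in(0,5)$ and set

$$\epsilon=(n+1)\frac{p_c}{\rho_c},\qquad\ell^2=\frac{\epsilon}{4\pi\rho_c},\qquad\lambda=\frac{\ell^2}\beta,$$

$$r=\ell y,\qquad\rho=\rho_c\theta^n,\qquad\phi=\epsilon\Phi,\qquad(m,q,\sigma)=\epsilon\ell\,(\hat m,\hat q,\hat\sigma).$$

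The hypothesis is that $\epsilon$ and $\lambda$ are small. At $y=0$ we impose $\theta=\nu=1$, $\hat m=\hat q=\hat\sigma=0$ and $\Phi=\Phi_c$.

On bounded ranges of the new variables, $u,e,s,\mu=O(\epsilon)$, $J=O(\epsilon\lambda)$ and $P,U=O(\epsilon^2)$. The rescaled system extends smoothly in the parameters to $\epsilon=\lambda=0$. There it reduces to $\nu=1$, $\hat q=\alpha\hat m$, $\hat\sigma=\kappa\hat m$ and

$$\frac{d\hat m}{dy}=y^2\theta^n,\qquad\frac{d\theta}{dy}=-\Big(\frac43-\alpha^2\Big)\frac{\hat m}{y^2},\qquad\frac{d\Phi}{dy}=-\frac{\kappa\hat m}{y^2}.$$

For $\alpha^2<\frac43$ this is a rescaled Lane–Emden system. Since $n<5$, $\theta$ has a simple first zero $y_1$ [17]. Put $d=\kappa\hat m(y_1)/y_1$. We let $\Phi_c$ range over the compact interval $[\Phi_-,\Phi_+]$ on which the limiting value $\Phi(y_1)$ runs from $d/2$ to $2d$.

The solution depends continuously on $(\epsilon,\lambda,\Phi_c)$ up to the surface. Only the two ends need comment.

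Near the center, write the system in integral form on $[0,y_0]$, with unknowns $(\theta,\Phi,\nu)$ and $(\hat m,\hat q,\hat\sigma)/y^3$. All Lipschitz constants are $O(y_0^2)$, except those of the second group with respect to the first, which are bounded. The second iterate is therefore a uniform contraction for small $y_0$.

Near the surface, use $\theta$ as the independent variable. The right sides are then continuous in $\theta\ge0$ and smooth in the other variables.

For small $\epsilon,\lambda$ there is thus a surface $r_s=\ell(y_1+o(1))$, at which $\phi_s,\sigma_s>0$ and $Q/m=\alpha+o(1)$. These estimates are uniform in $\Phi_c$.

*The exterior.* Continue the solution with $\rho=p=0$ for as long as $\phi$ and $\sigma$ are positive. Both decrease, and $\nu\ge1$. Using $U=\psi J$ with $\psi=(F-1)/(2\kappa)$, we get

$$\int_{r_s}^r(s^2+U)\,dr\le\sigma_s(\phi_s+\psi_s)=O(\epsilon^2\ell).$$

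Also $\int_{r_s}^re^2dr\le Q^2/r_s=O(\epsilon^2\ell)$. Hence, uniformly in $r$,

$$m=m(r_s)+O(\epsilon^2\ell),\qquad v=1+O(\epsilon),\qquad s=O(\epsilon\ell/r),\qquad\nu=1+O(\epsilon).\tag{21}$$

So the solution stays regular. By uniqueness, $\phi$ and $\sigma$ cannot vanish together. There are three alternatives:

- (A) $\phi$ reaches zero first;
- (B) $\sigma$ reaches zero first;
- (C) both stay positive for all $r$.

The crossings in (A) and (B) are transversal, so these cases define disjoint open subsets of $[\Phi_-,\Phi_+]$.

For $\Phi_c=\Phi_-$, the limiting exterior solution is $\Phi=d\,(y_1/y-\frac12)$, which crosses zero at $2y_1$. Thus (A) holds for small $\epsilon,\lambda$. For $\Phi_c=\Phi_+$, (21) bounds the total decrease of $\Phi$ outside the fluid by $d+o(1)$. Since $\Phi$ starts from $2d+o(1)$, (A) fails. By connectedness, (C) holds for some $\Phi_c$.

For this value, $\int_{r_s}^\infty J\,dr\le\sigma_s$, which forces $\phi\to0$. It also forces $\sigma\to0$, since otherwise $\phi$ would be bounded below by a multiple of $1/r$. The scalar equation reads

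$$\frac{d}{dr}\Big(\nu r^2v^2\frac{d\phi}{dr}\Big)=\nu r^2\Big(\frac1{3\beta}+o(1)\Big)\phi .$$

Comparison with $\exp(-\delta r)$, for small $\delta>0$, shows that $\phi$ decays exponentially. So does $\sigma=\int_r^\infty\nu J\,dr$.

The monotone functions $m$ and $\nu$ converge by (21), and a rescaling of $t$ makes $N\to1$. The solution is a star, and (21) gives $Q/M=\alpha+o(1)$. ∎
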